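\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the fluctuation theorem for multiple scales diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Spiliopoulos' functional limit theorem for the fluctuations of a fully coupled small noise diffusion with multiple scales. One application of It\^o's formula, to a function mollified in the slow variable, gives both the expansion of the slow motion and the averaging of its coefficients. Gronwall's lemma and the martingale central limit theorem then finish the proof, for both regimes at once. One derivative in the slow variable suffices, and the required facts on Poisson equations are derived from textbook elliptic estimates. We also show that the original statement fails when the ratio of the two small parameters converges more slowly than every power of the noise intensity. We prove it under its original hypotheses for all other scalings, and under one additional hypothesis for the exceptional ones.
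\end{abstract}

\textbf{Keywords}: Fluctuations; Central Limit Theorem; Slow-Fast Diffusions; Poisson Equation.

\textbf{AMS}: 60F05, 60F17, 60J60

\section{Introduction}

Let $(X^\eps,Y^\eps)$ be a process in $\R^m\times\R^n$ that starts from a fixed point $(x_0,y_0)$ and solves
\begin{equation}\label{Eq:Main}
\begin{aligned}
dX^\eps_t&=\Big[\frac{\eps}{\delta}b+c\Big](X^\eps_t,Y^\eps_t)\,dt+\sqrt\eps\,\sigma(X^\eps_t,Y^\eps_t)\,dW_t,\\
dY^\eps_t&=\frac1\delta\Big[\frac{\eps}{\delta}f+g\Big](X^\eps_t,Y^\eps_t)\,dt
+\frac{\sqrt\eps}{\delta}\big[\tau_1(X^\eps_t,Y^\eps_t)\,dW_t+\tau_2(X^\eps_t,Y^\eps_t)\,dB_t\big].
\end{aligned}
\end{equation}
Here $W$ and $B$ are independent standard Wiener processes, and $\delta=\delta(\eps)$ tends to zero with $\eps$. There are two regimes, and in each of them a number $\theta=\theta^\eps\to0$ measures the distance from the limit:
\begin{equation}\label{Eq:Regimes}
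\text{Regime 1: }\ \frac\eps\delta\to\infty,\quad\theta=\frac\delta\eps;\qquad\qquad
\text{Regime 2: }\ \frac\eps\delta\to\gamma\in(0,\infty),\quad\theta=\frac\eps\delta-\gamma .
\end{equation}
The slow motion $X^\eps$ stays close to the solution of an averaged equation $\dot{\bar X}=\bar\lambda(\bar X)$. Spiliopoulos \cite[Theorem 3.1]{S} identified the limit of $X^\eps-\bar X$, suitably normalized, as a process of Ornstein--Uhlenbeck type. Our aim is a short proof of this result.

The proof in \cite{S} treats the regimes one after the other. It takes the law of large numbers from earlier work on large deviations. It obtains tightness from a random time change and a stopping argument for a Taylor remainder, and it identifies the limit by a martingale problem and a freezing argument. It also needs two $x$-derivatives of the correctors, which come from the theory of Poisson equations with a parameter in \cite{PV1,PV2}.

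We replace these steps by one estimate, Lemma \ref{L:Ito}, valid for any function with one derivative in $x$ and two in $y$. Applied to a suitable corrector, it gives, in both regimes,
\[
X^\eps_t=x_0+\int_0^t\bar\lambda(X^\eps_s)\,ds+\theta\int_0^tJ(X^\eps_s,Y^\eps_s)\,ds+\sqrt\eps\,M^\eps_t+o_{\PP}(\sqrt\eps),
\]
with $M^\eps$ a martingale. The same estimate shows that $J$ and the bracket of $M^\eps$ can be averaged. The law of large numbers now follows from Gronwall's lemma, and up to a negligible error the fluctuation process is a fixed continuous function of $M^\eps$.

One point of the original statement needs a correction. Recurrence is assumed in \cite{S} only for the limit of the fast drift. If $\theta$ decays more slowly than every power of $\eps$, then $Y^\eps$ may escape to infinity, and even the law of large numbers may fail. We show that for every such scaling there are admissible coefficients for which it does fail. For every other scaling we prove the theorem with no additional assumption. For the exceptional scalings we prove it when the true fast drift is recurrent.

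The use of correctors in limit theorems goes back to \cite{PSV}, and the periodic version of the theorem is in \cite{AS}. Two later works are closest to our argument. Kang, Kurtz and Popovic \cite{KKP} combine correctors with the martingale central limit theorem, and we follow their outline. Their theorem is an abstract one, in which the correctors and the moment bounds are hypotheses, and its proof goes through limits of occupation measures. R\"ockner and Xie \cite{RX2} avoid martingale problems and obtain rates for the law at a fixed time. Their theorems are stated for independent noises and for a slow diffusion coefficient that does not depend on the fast variable. From their work \cite{RX1,RX2} we borrow two ideas: mollifying a corrector in the slow variable, and deducing its regularity in that variable from regularity in the fast one. They also assume recurrence of the perturbed fast drift, as we do in the exceptional case. The construction of correctors by vanishing discount and Harnack's inequality is standard in ergodic control \cite{ABG}. Rates of convergence for a subclass of \eqref{Eq:Main} are obtained by Malliavin calculus in \cite{BS}. None of the results just mentioned is used below.

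Section \ref{S:Notation} lists the assumptions and constructs the correctors. Section \ref{S:Main} states the theorem, and Section \ref{S:Proof} proves it. Section \ref{S:Example} contains the counterexample, which plays no role in the proof.

\section{Notation, assumptions and preliminary results}\label{S:Notation}

Write $\jb y=(1+|y|^2)^{1/2}$, $\tau=(\tau_1,\tau_2)$, $w=(W,B)$ and $a=\tau\tau^T$. Fix $\alpha\in(0,1)$. For $j\in\{0,2\}$ and $k\ge0$, let $H^j_k$ be the Banach space of functions on $\R^n$ with finite norm
\[
\|u\|_{j,k}=\sup_y\ \jb y^{-k}\|u\|_{C^{j,\alpha}(\{y':|y'-y|<1\})}.
\]
Let $\cG^j$ be the set of functions $u(x,y)$ such that $x\mapsto u(x,\cdot)$ is a $C^1$ map from $\R^m$ into some $H^j_k$. Vectors and matrices are treated entry by entry. The class $\cG^0$ is an algebra, and it contains $u$, $\partial_yu$ and $\partial_y^2u$ whenever $u\in\cG^2$.

\begin{condition}\label{C:Reg}
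\begin{enumerate}
\item The functions $b,c,f,g,\tau_1,\tau_2$ belong to $\cG^0$. The matrix $a$ is bounded and uniformly positive definite.
\item The function $\sigma$ is Borel, and it is continuous in $x$ uniformly for $y$ in bounded sets. For $x$ in a bounded set, $|\sigma(x,y)|\le C\jb y^k$ for some $C$ and $k$.
\end{enumerate}
\end{condition}

\begin{remark}
Condition 2.1 of \cite{S} implies ours. (The class $C_b^{2,2+\alpha}$ used there includes boundedness of $\tau$. We do not need $f$ or $g$ to be bounded.) This is clear for $\sigma$. If $G$ is any other coefficient, then for bounded $x$ the functions $G,\partial_xG,\partial_x^2G$ and the H\"older constant of $G$ in $y$, with some exponent $\alpha_0$, are at most $C\jb y^k$. Let $r=|y-y'|\le1$. Apply the inequality $|\varphi'|\le C(s^{-1}\sup|\varphi|+s\sup|\varphi''|)$ with $s=r^{\alpha_0/2}$ to $\varphi=G(\cdot,y)-G(\cdot,y')$. It gives $|\varphi'|\le C\jb y^kr^{\alpha_0/2}$, and hence
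\[
|\varphi'(x)-\varphi'(x')|\le C\jb y^k\min(r^{\alpha_0/2},|x-x'|)\le C\jb y^kr^{\alpha_0/4}|x-x'|^{1/2}.
\]
Thus $G\in\cG^0$ with $\alpha=\alpha_0/4$.
\end{remark}

\begin{definition}
Let $\cL^1_x=f\cdot\nabla_y+\frac12a:\partial_y^2$. The frozen generator is $\cL_x=\cL^1_x$ in Regime 1 and $\cL_x=\gamma\cL^1_x+g\cdot\nabla_y$ in Regime 2. Its drift, $f$ or $\gamma f+g$, is denoted by $F$.
\end{definition}

\begin{condition}\label{C:Lyap}
$\lim_{|y|\to\infty}\sup_xF(x,y)\cdot y=-\infty$.
\end{condition}

Since $a$ is bounded, for every $p\ge0$ we have
\begin{equation}\label{Eq:Lyap}
\cL_x\jb y^{p+2}\le\jb y^p\big((p+2)F\cdot y+C_p\big).
\end{equation}
The right side is at most $-\jb y^p$ outside a ball, and at most $C-\jb y^p$ everywhere, for $x$ in a bounded set. Therefore the frozen diffusion has a unique invariant probability measure $\mu_x$ \cite{Kh}, and its moments are bounded locally uniformly in $x$. We put $\bar G(x)=\int G(x,y)\,\mu_x(dy)$.

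\begin{condition}\label{C:Center}
In Regime 1, $\bar b=0$.
\end{condition}

The next proposition is all that we need about Poisson equations. For bounded coefficients, results of this kind are in \cite{PV2,RX1}. We include a proof, which also covers unbounded drifts.

\begin{proposition}\label{P:Poisson}
Assume Conditions \ref{C:Reg} and \ref{C:Lyap}, and let $G\in\cG^0$. Then $\bar G\in C^1(\R^m)$, and the equation $\cL_xu=\bar G-G$ has a solution $u\in\cG^2$. For each $x$, a $C^2$ solution of polynomial growth is unique up to a constant.
\end{proposition}

\begin{proof}
All constants below are uniform for $x$ in a bounded set.

\emph{Step 1: if $v\in C^2(\R^n)$ has polynomial growth and $|\cL_xv|\le\jb y^k$, then $|v-v(0)|\le C_k\jb y^{k+2}$.}
Let $V=\jb y^{k+2}$, and let $\BB$ be a closed ball around $0$ outside which $\cL_xV\le-\jb y^k$. The function $z=\max_\BB v-v+V$ satisfies $z\ge0$ on $\BB$ and $\cL_xz\le0$ off $\BB$. For large $p$ and then large $A$, the function $\tilde V=\jb y^p+AV$ grows faster than $|v|$ and satisfies $\cL_x\tilde V<0$ off $\BB$. So for $s>0$ the function $z+s\tilde V$ tends to infinity and has no negative minimum. Letting $s\to0$ gives $z\ge0$ everywhere. Harnack's inequality \cite[Theorems 9.20 and 9.22]{GT} now yields
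\[
\max_\BB z\le C\big(\min_\BB z+\sup_{4\BB}|\cL_xz|\big)\le C .
\]
Hence $\max_\BB v\le v(0)+C$, and $z\ge0$ gives $v\le v(0)+CV$. The same argument applies to $-v$. Applying the bound to all multiples of a solution of $\cL_xv=0$ proves uniqueness.

\emph{Step 2: existence for fixed $x$.}
Let $\|G\|_{0,k}\le1$ and $0<\rho\le1$. The resolvent $u_\rho(y)=\E_y\int_0^\infty e^{-\rho t}G(Y_t)\,dt$ of the frozen diffusion solves $\cL_xu_\rho=\rho u_\rho-G$, and $\rho|u_\rho|\le C\jb y^{k+2}$ by \eqref{Eq:Lyap}. By Step 1, $v_\rho=u_\rho-u_\rho(0)$ is bounded by $C\jb y^{k+4}$. Apply the interior Schauder estimate \cite[Theorem 6.2]{GT} to $(\cL_x-\rho)v_\rho=\rho u_\rho(0)-G$, on balls whose radius is a fixed negative power of $\jb y$, so that the rescaled coefficients have bounded $C^{0,\alpha}$ norms. This gives $\|v_\rho\|_{2,k'}\le C$ for some $k'=k'(k)$. A subsequential limit $u$ as $\rho\to0$ satisfies $u(0)=0$, $\|u\|_{2,k'}\le C$ and $\cL_xu=\text{const}-G$. Integration against $\mu_x$ shows that the constant is $\mu_x(G)$. Write $u=R_xG$. We have obtained, for every $k$, a bounded linear map
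\[
S_x=(\mu_x,R_x):H^0_k\to\R\times H^2_{k'} .
\]

\emph{Step 3: dependence on $x$.}
The function $u=R_xG$ also solves $\cL_{x'}u=\mu_x(G)-[G-(\cL_{x'}-\cL_x)u]$. By uniqueness,
\[
S_{x'}-S_x=S_{x'}(\cL_{x'}-\cL_x)R_x .
\]
Each factor costs only a finite power of $\jb y$, and $x\mapsto\cL_x$ is $C^1$ in the norm of operators $H^2_k\to H^0_{k+k_0}$, for some $k_0$. The identity thus shows first that $x\mapsto S_x$ is locally Lipschitz, and then that it is $C^1$ with derivative $S_x(\partial_x\cL_x)R_x$. Both statements hold in operator norm on each $H^0_k$, with a large enough weight in the target space. Now apply $S_x$ to $G(x,\cdot)$.
\end{proof}

\begin{definition}
In Regime 1, let $\chi\in\cG^2$ solve $\cL_x\chi=-b$, and put $\lambda=c+\partial_y\chi\,g$. In Regime 2, put $\lambda=\gamma b+c$. In both regimes $\lambda\in\cG^0$, so that $\bar\lambda\in C^1$. Let $\Phi\in\cG^2$ solve $\cL_x\Phi=\bar\lambda-\lambda$.
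\end{definition}

Only $y$-derivatives of $\chi$ and $\Phi$ enter the theorem, so their normalization is irrelevant. As in \cite{S}, $\bar X$ denotes the solution on $[0,T]$ of $\dot{\bar X}=\bar\lambda(\bar X)$, $\bar X_0=x_0$. It exists for all $T$ when the bounds on the coefficients are uniform in $x$, because $\bar\lambda$ is then bounded.

Finally, we quote two classical results on continuous semimartingales.

\smallskip
\emph{Martingale central limit theorem} \cite[Theorem 7.1.4]{EK}. Let $M^\eps$ be continuous local martingales in $\R^m$ starting from $0$. Suppose that $\jb{M^\eps}_t\to\int_0^tQ_s\,ds$ in probability for each $t\le T$, with $Q$ continuous and deterministic. Then $M^\eps$ converges weakly in $C([0,T];\R^m)$ to $\int_0^\cdot Q_s^{1/2}d\tilde W_s$, where $\tilde W$ is a standard Wiener process.

\smallskip
\emph{Krylov's estimate} \cite[Lemma 4.2]{Kr}. Let $dZ_t=\mathsf b_t\,dt+dN_t$ in $\R^n$, where $N$ is a continuous local martingale with $d\jb N_t=\mathsf a_t\,dt$. For any stopping time $\zeta$ and Borel $\phi\ge0$,
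\begin{equation}\label{Eq:Krylov}
\E\int_0^\zeta(\det\mathsf a_t)^{1/n}\phi(Z_t)\,dt\le C_n\Big[\E\int_0^\zeta|\mathsf b_t|\,dt+\Big(\E\int_0^\zeta\operatorname{tr}\mathsf a_t\,dt\Big)^{1/2}\Big]\|\phi\|_{L^n}.
\end{equation}
For $n=1$ this follows from Tanaka's formula and the occupation time formula. We need \eqref{Eq:Krylov} only because $\sigma$ is merely measurable in $y$.

\section{Main theorem}\label{S:Main}

Define
\begin{align*}
&\text{in Regime 1:}&&U=\chi,&&J=\partial_y\Phi\,g,\\
&\text{in Regime 2:}&&U=\Phi,&&J=b-\gamma^{-1}\big(\lambda-\bar\lambda+\partial_y\Phi\,g\big)=b+\cL^1_x\Phi .
\end{align*}
In both regimes let
\[
\Sigma=\big(\sigma+\partial_yU\,\tau_1,\ \partial_yU\,\tau_2\big),\qquad q=\Sigma\Sigma^T .
\]
Suppose that $\ell=\lim_{\eps\to0}\sqrt\eps/\theta\in[0,\infty]$ exists, with $\sqrt\eps/0=\infty$. Put $\beta=\theta$ if $\ell=0$, and $\beta=\sqrt\eps$ otherwise. Then
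\[
\Big(\frac\theta\beta,\frac{\sqrt\eps}\beta\Big)\longrightarrow(\omega_1,\omega_2)=
\begin{cases}(1,0),&\ell=0,\\(\ell^{-1},1),&\ell\in(0,\infty].\end{cases}
\]

\begin{condition}\label{C:Stab}
At least one of the following holds.
\begin{enumerate}
\item[(a)] $\theta=O(\eps^\kappa)$ for some $\kappa>0$.
\item[(b)] For some $\eps_0>0$, $\lim_{|y|\to\infty}\sup_{\eps\le\eps_0}\sup_x\big(f+\frac\delta\eps g\big)(x,y)\cdot y=-\infty$.
\end{enumerate}
\end{condition}

\begin{theorem}\label{T:CLT}
Assume Conditions \ref{C:Reg}, \ref{C:Lyap} and \ref{C:Center}. If $\ell=0$, assume also Condition \ref{C:Stab}. Then $\eta^\eps=(X^\eps-\bar X)/\beta$ converges weakly in $C([0,T];\R^m)$ to the solution of
\begin{equation}\label{Eq:Limit}
d\eta_t=D\bar\lambda(\bar X_t)\eta_t\,dt+\omega_1\bar J(\bar X_t)\,dt+\omega_2\,\bar q^{1/2}(\bar X_t)\,d\tilde W_t,\qquad\eta_0=0 .
\end{equation}
\end{theorem}

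\begin{remark}
The conclusion is that of \cite[Theorem 3.1]{S}. If $\ell\ne0$, then (a) holds automatically with $\kappa=1/2$. Part (a) restricts only the scaling, and Proposition \ref{P:Counter} shows that it describes exactly the scalings for which the statement in \cite{S} is true for all admissible coefficients.
\end{remark}

The theorem applies to any weak solution of \eqref{Eq:Main}. If the solution can explode, the proof shows that it does so before time $T$ with probability tending to zero, and $\eta^\eps$ may be defined arbitrarily on that event.

\section{Proof of Theorem \ref{T:CLT}}\label{S:Proof}

We take $\eps$ small and drop it from $X^\eps$ and $Y^\eps$. Functions under time integrals and stochastic integrals are evaluated at $(X_s,Y_s)$. Put
\[
h=\frac{\delta^2}{\eps},\qquad\cA^\eps=\frac\eps\delta\cL^1_x+g\cdot\nabla_y .
\]
In both regimes $\delta=O(\eps)$, and so $h\to0$. The fast motion has generator $\delta^{-1}\cA^\eps=h^{-1}\cdot\frac\delta\eps\cA^\eps$. With $\gamma_0=1$ in Regime 1 and $\gamma_0=1/\gamma$ in Regime 2,
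\begin{equation}\label{Eq:Pert}
\frac\delta\eps\cA^\eps=\Big(f+\frac\delta\eps g\Big)\cdot\nabla_y+\frac12a:\partial_y^2=\gamma_0\cL_x+O(\theta)\,g\cdot\nabla_y .
\end{equation}
Let $K$ be a closed ball containing all points within distance $1$ of $\bar X([0,T])$. We write $\cO(r)$ for a function bounded by $C|r|\jb y^k$ on $K\times\R^n$, with $C$ and $k$ independent of $\eps$.

\subsection{Localization}

There are $\nu>0$ and a function $\Gamma(y)$, bounded above and tending to $-\infty$ at infinity, such that
\begin{equation}\label{Eq:Drift}
\Big(f+\frac\delta\eps g\Big)(x,y)\cdot y\le\Gamma(y)\qquad\text{for }x\in K,\ |y|\le h^{-\nu}.
\end{equation}
Under (b) this holds for any $\nu$. Under (a), $\theta$ is bounded by a positive power of $h$, because $h=\eps\theta^2$ in Regime 1 and $h\asymp\eps$ in Regime 2. The left side of \eqref{Eq:Drift} equals $\gamma_0F\cdot y+\cO(\theta)$, and the last term is bounded for $|y|\le h^{-\nu}$ if $\nu$ is small. This is the only use of Condition \ref{C:Stab}. Define
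\[
\zeta=T\wedge\inf\{t:\ |X_t-\bar X_t|\ge1\ \text{ or }\ |Y_t|\ge h^{-\nu}\}.
\]

\begin{lemma}\label{L:Moments}
For all $p,r>0$, we have $\E\int_0^\zeta\jb{Y_s}^pds\le C_p$, and $h^r\sup_{t\le\zeta}\jb{Y_t}\to0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{Eq:Drift} and the computation \eqref{Eq:Lyap}, we have $\frac\delta\eps\cA^\eps\jb y^{p+2}\le C-\jb y^p$ along the path up to time $\zeta$. For a stopping time $S\le\zeta$, It\^o's formula gives
\[
h\,\E\jb{Y_S}^{p+2}+\E\int_0^S\jb{Y_s}^pds\le h\jb{y_0}^{p+2}+CT\le C_p .
\]
Take $S=\zeta$ for the first claim. Stopping also when $\jb Y\ge R$ gives $\PP(\sup_{t\le\zeta}\jb{Y_t}\ge R)\le C_p/(hR^{p+2})$. The second claim follows on taking $p>1/r$.
\end{proof}

From now on, the symbols $O_\PP$ and $o_\PP$ refer to the supremum of a process over $t\le\zeta$. By Lemma \ref{L:Moments} and Doob's inequality,
\begin{equation}\label{Eq:Rules}
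\int_0^t\cO(r)\,ds=O_\PP(|r|),\qquad\int_0^t\cO(r)\,dw_s=O_\PP(|r|),\qquad\cO(\sqrt h)(X_t,Y_t)=o_\PP(1).
\end{equation}

\subsection{The basic estimate}

\begin{lemma}\label{L:Ito}
For every $u\in\cG^2$,
\[
\int_0^t\cA^\eps u\,ds+\sqrt\eps\int_0^t\partial_yu\,\tau\,dw_s=o_\PP(\sqrt\eps).
\]
\end{lemma}

\begin{proof}
Let $u^\delta(x,y)=\int u(x-\delta\xi,y)\psi(\xi)\,d\xi$, where $\psi$ is a smooth probability density with compact support. Then $u^\delta$ is $C^2$, and
\[
\partial_y^j(u^\delta-u)=\cO(\delta)\quad(j\le2),\qquad u^\delta,\ \partial_xu^\delta,\ \partial_x\partial_yu^\delta=\cO(1),\qquad\partial_x^2u^\delta=\cO(\delta^{-1}).
\]
It\^o's formula reads
\begin{align*}
\delta\,du^\delta(X_t,Y_t)={}&\cA^\eps u^\delta\,dt+\sqrt\eps\,\partial_yu^\delta\,\tau\,dw_t+\delta\sqrt\eps\,\partial_xu^\delta\,\sigma\,dW_t\\
&+\Big[\partial_xu^\delta(\eps b+\delta c)+\frac{\eps\delta}2\sigma\sigma^T:\partial_x^2u^\delta+\eps\,\sigma\tau_1^T:\partial_x\partial_yu^\delta\Big]dt .
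\end{align*}
The bracket is $\cO(\eps)$, and so is $\cA^\eps(u^\delta-u)$. The martingale integrands differ from $\sqrt\eps\,\partial_yu\,\tau$ by $\cO(\delta\sqrt\eps)$ in total. Finally, $\delta u^\delta=\sqrt\eps\,\cO(\sqrt h)$. Integrate and use \eqref{Eq:Rules}.
\end{proof}

\begin{lemma}\label{L:Average}
Let $H=\cO(1)$ be a Borel function that is continuous in $x$ uniformly for $y$ in bounded sets. Then $\bar H$ is continuous on $K$, and $\int_0^t(H-\bar H)\,ds=o_\PP(1)$.
\end{lemma}

\begin{proof}
Suppose first that $H\in\cG^0$, and take $u\in\cG^2$ with $\cL_xu=\bar H-H$. Multiplying Lemma \ref{L:Ito} by $\delta/\eps$ gives $\int_0^t\frac\delta\eps\cA^\eps u\,ds=O_\PP(\sqrt h)$. By \eqref{Eq:Pert} the left side is $\gamma_0\int_0^t(\bar H-H)\,ds+O_\PP(|\theta|)$. This proves the claim.

In general, let $|H|\le C\jb y^k$ and fix $r>0$. There is a smooth function $G$ with compact support such that, on $K\times\R^n$,
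\[
|H-G|\le r\jb y^{k+1}+\phi(y),\qquad\|\phi\|_{L^n}\le r .
\]
To find it, cut $H$ off outside a large ball $|y|\le N$. Approximate the result uniformly by a finite sum $\sum_i\varphi_i(x)H(x_i,y)\mathbf 1_{|y|\le N}$, using a smooth partition of unity in $x$. Then smooth each factor depending on $y$, with a small error in $L^n$.

Apply \eqref{Eq:Krylov} to $Y$. Here $(\det\mathsf a_t)^{1/n}\ge1/(Ch)$, and the bracket on the right is at most $C/h$ by Lemma \ref{L:Moments}. Hence $\E\int_0^\zeta\phi(Y_s)\,ds\le Cr$. Applied on $[0,1]$ to the stationary frozen diffusion, \eqref{Eq:Krylov} gives $\mu_x(\phi)\le Cr$ for $x\in K$. Therefore
\[
\E\int_0^\zeta|H-G|\,ds+\sup_K|\bar H-\bar G|\le Cr,
\]
with $C$ independent of $r$ and $\eps$. The lemma holds for $G$ and $r$ is arbitrary, so it holds for $H$.
\end{proof}

\subsection{Passage to the limit}

Let $U^\eps=\chi+\theta\Phi$ in Regime 1 and $U^\eps=\Phi$ in Regime 2. In both regimes we have the exact identity
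\begin{equation}\label{Eq:Identity}
\frac\eps\delta b+c+\cA^\eps U^\eps=\bar\lambda+\theta J .
\end{equation}
Indeed, in Regime 1 we have $\cA^\eps=\theta^{-1}\cL_x+g\cdot\nabla_y$, and the left side is
\[
\theta^{-1}(b+\cL_x\chi)+(c+\partial_y\chi\,g+\cL_x\Phi)+\theta\,\partial_y\Phi\,g .
\]
In Regime 2 we have $\cA^\eps=\cL_x+\theta\cL^1_x$, and the left side is $(\lambda+\cL_x\Phi)+\theta(b+\cL^1_x\Phi)$.

Lemma \ref{L:Ito} holds for $U^\eps$ by linearity. Add it to the equation for $X$, and use \eqref{Eq:Identity} and $\partial_yU^\eps=\partial_yU+\cO(\theta)$. With $M^\eps_t=\int_0^{t\wedge\zeta}\Sigma\,dw_s$, we obtain
\[
X_t=x_0+\int_0^t\bar\lambda(X_s)\,ds+\theta\int_0^tJ\,ds+\sqrt\eps\,M^\eps_t+o_\PP(\sqrt\eps).
\]
Subtract the equation for $\bar X$ and divide by $\beta$:
\begin{equation}\label{Eq:Eta}
\eta^\eps_t=\int_0^t\frac{\bar\lambda(X_s)-\bar\lambda(\bar X_s)}\beta\,ds+\omega_1\int_0^tJ\,ds+\omega_2M^\eps_t+o_\PP(1).
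\end{equation}
The last three terms are $O_\PP(1)$, and $\bar\lambda$ is Lipschitz on $K$. Gronwall's lemma gives $\eta^\eps=O_\PP(1)$, so that $X-\bar X=o_\PP(1)$. Together with Lemma \ref{L:Moments}, this shows that neither barrier in the definition of $\zeta$ is reached, except with vanishing probability. Thus $\PP(\zeta=T)\to1$.

Since $D\bar\lambda$ is uniformly continuous on $K$, the first integrand in \eqref{Eq:Eta} equals $D\bar\lambda(\bar X_s)\eta^\eps_s+o_\PP(1)$. Lemma \ref{L:Average} applies to $J$ and to $q$, and gives
\[
\int_0^tJ\,ds=\int_0^t\bar J(\bar X_s)\,ds+o_\PP(1),\qquad\jb{M^\eps}_t=\int_0^tq\,ds=\int_0^t\bar q(\bar X_s)\,ds+o_\PP(1).
\]
Consequently, uniformly on $[0,T]$ in probability,
\[
\eta^\eps_t-\int_0^tD\bar\lambda(\bar X_s)\eta^\eps_s\,ds=\omega_1\int_0^t\bar J(\bar X_s)\,ds+\omega_2M^\eps_t+o(1).
\]
By the martingale central limit theorem, $M^\eps$ converges weakly to $\int_0^\cdot\bar q^{1/2}(\bar X_s)\,d\tilde W_s$. The linear map of $\eta^\eps$ on the left does not depend on $\eps$, and it has a continuous inverse on $C([0,T];\R^m)$ by Gronwall's lemma. Hence $\eta^\eps$ converges weakly to the solution of \eqref{Eq:Limit}. \qed

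\section{An example: the restriction on the scaling is sharp}\label{S:Example}

The proof in \cite{S} transfers moment bounds from the frozen diffusion to $Y^\eps$. The following example shows that this is not possible for any scaling excluded by Condition \ref{C:Stab}(a).

\begin{proposition}\label{P:Counter}
Let $\delta(\eps)$ belong to either regime, and suppose that $\theta$ is not $O(\eps^\kappa)$ for any $\kappa>0$. There are coefficients, bounded together with all their derivatives and satisfying the hypotheses of \cite[Theorem 3.1]{S}, for which $X^\eps_T$ does not converge in probability to $\bar X_T$. In particular, $\eta^\eps$ has no weak limit.
\end{proposition}

\begin{proof}
Let $\vartheta=\lim\delta/\eps$, so that $|\delta/\eps-\vartheta|\asymp|\theta|$. There are a sign $e\in\{-1,1\}$ and a sequence $\eps_j\to0$ along which $\delta/\eps-\vartheta=e\,r_j$, with $\eps_j^{1/j}\le r_j\le1$. For each $N$ we have $r_j^{2N+1}\eps_j^{-1/2}\to\infty$. So we can choose $1=p_0\ge p_1\ge\dots>0$ with $p_N\le\inf_jr_j^{2N+1}\eps_j^{-1/2}$ for $N\ge1$. Put
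\[
P(y)=\sum_{N\ge0}p_N\frac{y^{2N}}{(2N)!},\qquad v=-\frac{P'}{2P}.
\]
Every derivative of $P$ is bounded in absolute value by $2P$, because $p_N$ is nonincreasing and
\[
\frac{|y|^{2N-1}}{(2N-1)!}\le\frac{y^{2N-2}}{(2N-2)!}+\frac{y^{2N}}{(2N)!}.
\]
Thus $v$ and all its derivatives are bounded. Also $yv(y)\to-\infty$ as $|y|\to\infty$, because all the $p_N$ are positive.

Take $m=n=1$, $x_0=y_0=0$ and
\[
b=\sigma=\tau_1=0,\qquad\tau_2=1,\qquad f=v-\vartheta e,\qquad g=e .
\]
Let $c=c(y)\in[0,1]$ be smooth, with $c=0$ on $(-\infty,-1]$ and $c=1$ on $[0,\infty)$. The frozen drift $F$ is $v$ in Regime 1 and $\gamma v$ in Regime 2, so all the hypotheses hold. The invariant density is proportional to $1/P$. Hence $\bar\lambda=\bar c<1$, and $\bar X_T=\bar c\,T$.

For $\eps=\eps_j$, the process $Z_t=Y^\eps_{ht}$ has drift $v+r_j$ and unit diffusion coefficient. Its scale density is $P(y)e^{-2r_jy}$, which is integrable at $+\infty$ and not at $-\infty$. By the formula for the Green function of a one-dimensional diffusion, the expected total time that $Z$ spends in $(-\infty,0]$ is
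\[
\int_0^\infty P(y)e^{-2r_jy}\,dy\cdot\int_{-\infty}^0\frac{2e^{2r_jy}}{P(y)}\,dy\le C\sum_{N\ge0}\frac{p_N}{(2r_j)^{2N+1}}\le C\eps_j^{-1/2}.
\]
The difference $T-X^\eps_T$ is nonnegative and at most the time that $Y^\eps$ spends in $(-\infty,0]$. Since $h=O(\eps)$, we get $\E|T-X^{\eps_j}_T|\le C\eps_j^{1/2}$. So $X^{\eps_j}_T\to T\ne\bar X_T$ in probability.
\end{proof}

\end{document}
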